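\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\mf{\mathfrak}
\newcommand\mc{\mathcal}
\newcommand\mb{\mathbb}
\newcommand\mbf{\mathbf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title{Double Point Schemes and Blow-ups of Nested Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu Zhao proved that two fiber products of Hecke correspondences between
Nakajima quiver varieties have the same blow-up along the diagonal, namely
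Negu\c{t}'s smooth space of quadruples. He also proved that the derived blow-ups
give this space, and that a fiber product has canonical singularities when the
Hecke correspondence has larger dimension than the base. We give a short proof
of all these statements, for every quiver. A computation with $2\times 2$
matrices identifies the space of quadruples with the projectivized ideal of
either diagonal, and one application of stability shows that it is smooth. The
rest is a dimension count and adjunction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main theorem}
Fix a quiver $Q=(I,E)$, a nonzero framing vector $\mbf{w}$, and a vertex $k$
carrying $g\geq 0$ loops. Fix dimension vectors
$\mbf{v}^{0},\mbf{v}^{1},\mbf{v}^{2}$ with
$\mbf{v}^{1}-\mbf{v}^{0}=\mbf{v}^{2}-\mbf{v}^{1}=\delta_{k}$. Nakajima's Hecke
correspondences \cite{Nak} project to quiver varieties:
\[
\mf{P}^{-}:=\mf{P}(\mbf{v}^{0},\mbf{v}^{1})\to
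\mf{M}^{-}:=\mf{M}(\mbf{v}^{0},\mbf{w}),\qquad
\mf{P}^{+}:=\mf{P}(\mbf{v}^{1},\mbf{v}^{2})\to
\mf{M}^{+}:=\mf{M}(\mbf{v}^{2},\mbf{w}).
\]
Form the classical and the derived fiber products
\[
\mf{Z}^{\pm}:=\mf{P}^{\pm}\times_{\mf{M}^{\pm}}\mf{P}^{\pm},\qquad
\mb{R}\mf{Z}^{\pm}:=\mf{P}^{\pm}\times^{\mb{L}}_{\mf{M}^{\pm}}\mf{P}^{\pm},
\]
and let $\Delta^{\pm}\cong\mf{P}^{\pm}$ be the diagonal in either of them. We
write $Bl$ for the classical blow-up and $\mb{B}l$ for the derived blow-up
\cite{KR,Hek,HKR}. The scheme $\mf{Y}$ and the maps
$\alpha^{\pm}:\mf{Y}\to\mf{Z}^{\pm}$ are recalled in
Definition~\ref{def:Y}. The purpose of this paper is to give a short proof of
the following result.

\begin{theorem}[Zhao {\cite[Theorem 1.1 and Section 6]{Zhao}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item $\mf{Y}$ is a smooth variety, and $\alpha^{\pm}$ is the blow-up of
$\Delta^{\pm}$. Thus
\[
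Bl_{\Delta^{-}}\mf{Z}^{-}\cong\mf{Y}\cong Bl_{\Delta^{+}}\mf{Z}^{+}.
\]
\item The derived blow-ups are classical, and
$\mb{B}l_{\Delta^{\pm}}\mb{R}\mf{Z}^{\pm}\cong\mf{Y}$ over $\mb{R}\mf{Z}^{\pm}$.
\item For either sign, if $\dim\mf{P}^{\pm}>\dim\mf{M}^{\pm}$, then
$\mf{Z}^{\pm}$ is a normal local complete intersection with canonical
singularities.
\end{enumerate}
\end{theorem}

\subsection{Negu\c{t}'s quadruples and the double point scheme}
We denote a stable ADHM datum $(B,i,j)$ by its underlying graded space $V$, and
write $V'\subset V$ for an inclusion of such data. The Hecke correspondence
$\mf{P}(\mbf{v}',\mbf{v})$ is the locus $V'\subset V$ in
$\mf{M}(\mbf{v}',\mbf{w})\times\mf{M}(\mbf{v},\mbf{w})$.

\begin{definition}[\cite{Neg}, {\cite[Definition 1.2]{Zhao}}]\label{def:Y}
The scheme $\mf{Y}$ parametrizes stable data $V^{0},V^{1},V^{1'},V^{2}$ of
dimensions $\mbf{v}^{0},\mbf{v}^{1},\mbf{v}^{1},\mbf{v}^{2}$ such that
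$V^{0}\subset V^{1}\subset V^{2}$, $V^{0}\subset V^{1'}\subset V^{2}$, and
\begin{equation}\label{eq:trace}
\tr(B_{l}|V^{1})-\tr(B_{l}|V^{0})=\tr(B_{l}|V^{2})-\tr(B_{l}|V^{1'})
\end{equation}
for each of the $2g$ loops $l$ at $k$ in the double quiver. The map $\alpha^{-}$
forgets $V^{2}$, and $\alpha^{+}$ forgets $V^{0}$. The closed subscheme
$\mf{J}\subset\mf{Y}$ is defined by $V^{1}=V^{1'}$. It is the scheme-theoretic
preimage of both diagonals.
\end{definition}

Let $P\to M$ be a separated morphism and let $\mc{I}$ be the ideal of the
diagonal in $P\times_{M}P$. The \emph{double point scheme} of $P\to M$ is
$\mb{P}(\mc{I})=\Proj\Sym\mc{I}$. Our proof has three steps.
\begin{enumerate}
\item $\mf{Y}$ is smooth and $\mf{J}$ is a divisor. Once $V^{2}/V^{0}$ is
trivialized, the allowed actions of the loops on it form a vector bundle over
$\mb{P}^{1}\times\mb{P}^{1}$. By stability, the remaining data vary smoothly
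over this bundle.
\item $\mf{Y}$ is the double point scheme of both maps
$\mf{P}^{\pm}\to\mf{M}^{\pm}$. Each of them parametrizes the rank one quotients
of a sheaf with endomorphisms, and we compute the double point scheme for an
arbitrary such sheaf.
\item For a map of smooth varieties, the double point scheme is locally cut out
by $\dim M$ equations in $Bl_{\Delta}(P\times P)$. Here they form a regular
sequence by the first step, and the theorem follows.
\end{enumerate}

\subsection{Relation with earlier work}
Negu\c{t} \cite{Neg} introduced the space of quadruples for sheaves on a
surface, and Zhao \cite{ZhaoHilb,ZhaoSheaves} studied its birational geometry in
that setting. For general quivers, the only earlier proof of
Theorem~\ref{thm:main} that we know is in \cite{Zhao}. It computes the tangent
spaces of $\mf{P}^{\pm}$, $\mf{J}$, $\mf{Y}-\mf{J}$ and $\mf{Y}$ in turn, using
a spectral sequence and Yoneda products for the preprojective algebra. It then
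identifies the exceptional divisors through the Lagrangian property of Hecke
correspondences and Jiang's duality for derived projectivizations \cite{Jiang}.
The statement on singularities is deduced from a vanishing theorem.

None of these tools is needed here, and no result of \cite{Zhao} is used. Beyond
textbook algebraic geometry, we take from the literature only the existence of
quiver varieties as moduli spaces and, for part (2), the functor of points of the
derived blow-up (Theorem~\ref{thm:HKR}).

Several of our ingredients have precedents. The smoothness argument adapts
Nakajima's proof that quiver varieties are smooth \cite{Nak}. Gonz\'alez, Gorsky
and Simental \cite{GGS} restrict the target of the moment map as we do, and prove
smoothness for nested data on whose difference all arrows act by zero. The
comparison of nested moduli spaces with commuting matrices appears in \cite{Neg}.
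The algebra in Section~\ref{sec:quot} comes from Crawley-Boevey's construction
\cite{CB}, and it is standard to describe stable framed representations by
submodules of one fixed module; see \cite{Rei}. Double point schemes and their
equations are due to Ronga \cite{Ron}, Laksov \cite{Lak} and Kleiman \cite{Kle}.
Finally, Jiang and Zong \cite{JZ} recently identified the two analogous derived
blow-ups for flags in derived Grassmannians with a space of quadruples. The case
of Proposition~\ref{prop:double} without endomorphisms is a classical
counterpart of their result.

\subsection{Organization}
Section~\ref{sec:quot} puts the two projections into a common form.
Sections~\ref{sec:smooth}, \ref{sec:double} and \ref{sec:blowup} carry out the
three steps above. The appendix derives the local equations of a derived blow-up
from its functor of points.

\subsection{Notations}
\subsubsection{Schemes}
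We work over $\mb{C}$. A variety is a reduced separated scheme of finite type;
it is not required to be connected or nonempty. For a quasi-coherent sheaf
$\mc{F}$, not necessarily of finite type, $\mb{P}(\mc{F})=\Proj\Sym\mc{F}$ is the
classical scheme of its line bundle quotients.

\subsubsection{Quivers}
The arrows of the double quiver form the set $E^{\#}=E\sqcup\overline{E}$. An
arrow $h$ goes from $in(h)$ to $out(h)$, and its reverse is $\bar h$. We fix
$\epsilon:E^{\#}\to\mb{C}^{*}$ with $\epsilon(\bar h)=-\epsilon(h)$. The letter
$l$ always runs over the $2g$ loops of $E^{\#}$ at $k$. For $I$-graded spaces
$V,V'$ of dimensions $\mbf{v},\mbf{v}'$, put
\begin{gather*}
I(V,V')=\bigoplus_{a\in I}\Hom(V_{a},V'_{a}),\qquad
E(V,V')=\bigoplus_{h\in E^{\#}}\Hom(V_{in(h)},V'_{out(h)}),\\
\langle\mbf{v},\mbf{v}'\rangle=2\dim I(V,V')-\dim E(V,V'),\qquad
d(\mbf{v})=2\,\mbf{w}\cdot\mbf{v}-\langle\mbf{v},\mbf{v}\rangle.
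\end{gather*}
The pairing is bilinear and symmetric, and the $k$-th basis vector $\delta_{k}$
satisfies $\langle\delta_{k},\delta_{k}\rangle=2-2g$.

\subsubsection{Quiver varieties}
Let $W$ be a graded space of dimension $\mbf{w}$. An ADHM datum on $V$ is a
triple $(B,i,j)\in E(V,V)\oplus I(W,V)\oplus I(V,W)$. Its moment is
\[
\mu=\sum_{h\in E^{\#}}\epsilon(h)B_{h}B_{\bar h}+ij\in I(V,V).
\]
It is \emph{stable} if $\ker j$ contains no nonzero $B$-invariant graded
subspace. This is an open condition. A \emph{stable family} over a scheme $S$ is
a graded vector bundle $V$ with maps $(B,i,j)$ that satisfy $\mu=0$ and are
stable at every geometric point. A morphism $V'\to V$ of stable families is a
graded map $\zeta$ with $\zeta B'=B\zeta$, $\zeta i'=i$ and $j\zeta=j'$. The
quiver variety $\mf{M}(\mbf{v},\mbf{w})$ is the quasi-projective scheme that
represents isomorphism classes of stable families of rank $\mbf{v}$
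\cite{King,Nak,CB}.

\section{Hecke Correspondences and Invariant Quotients}\label{sec:quot}
In this section we show that $\mf{P}^{-}\to\mf{M}^{-}$ and
$\mf{P}^{+}\to\mf{M}^{+}$ are instances of a single construction.

\subsection{Stable families as cyclic modules}
Add to $Q$ a vertex $\infty$ and $\mbf{w}_{a}$ arrows from $\infty$ to each
$a\in I$. Let $\Lambda$ be the path algebra of the double of this quiver, modulo
the relations $\mu=0$ at the vertices of $I$, and let $e_{a}$ denote its vertex
idempotents. A datum with $\mu=0$ on a graded bundle $V$ over $S$ is the same as
a left $\Lambda$-module structure on $\hat V=V\oplus\mc{O}_{S}$, with
$\mc{O}_{S}$ placed at $\infty$. Sending $e_{\infty}$ to the projection
$\hat V\to\mc{O}_{S}$ defines a map of right modules
\begin{equation}\label{eq:cyclic}
e_{\infty}\Lambda\otimes\mc{O}_{S}\longrightarrow\hat V^{\vee}.
\end{equation}
Let $K(V)$ be its kernel.

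\begin{lemma}\label{lem:cyclic}
The assignment $V\mapsto K(V)$ is a bijection, compatible with base change, from
isomorphism classes of stable families to submodules of
$e_{\infty}\Lambda\otimes\mc{O}_{S}$ whose quotient is a vector bundle with
$\infty$-component freely generated by $e_{\infty}$. A morphism $V'\to V$ exists
if and only if $K(V)\subset K(V')$. It is then unique, and it is the inclusion
of a subbundle.
\end{lemma}

\begin{proof}
At a geometric point, the annihilator of the image of \eqref{eq:cyclic} is the
largest submodule of $\hat V$ contained in $V$. This is the largest
$B$-invariant graded subspace of $\ker j$. So $V$ is stable exactly when
\eqref{eq:cyclic} is surjective, which gives the bijection. The kernel commutes
with base change because the quotient is flat. Morphisms $V'\to V$ are dual to
maps $\hat V^{\vee}\to(\hat V')^{\vee}$ of quotients of
$e_{\infty}\Lambda\otimes\mc{O}_{S}$, which gives the rest.
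\end{proof}

Thus $V'\subset V$ is a closed condition: it is the vanishing of
$K(V)\to(\hat V')^{\vee}$. We give $\mf{P}^{\pm}$ and $\mf{Y}$ the resulting
structures of closed subschemes in products of quiver varieties. They are reduced
by Proposition~\ref{prop:smooth} below, so they coincide with the subvarieties
of \cite{Nak,Zhao}.

\subsection{Invariant quotients}
Let $\mc{F}$ be a quasi-coherent sheaf on a scheme $M$, with endomorphisms
$b_{l}$. A quotient of a pullback of $\mc{F}$ is \emph{invariant} if every
$b_{l}$ descends to it.

\begin{definition}
Let $P(\mc{F})\subset\mb{P}(\mc{F})$ be the closed subscheme of invariant line
bundle quotients. Let $Y(\mc{F})$ be the functor of triples $(H,L,L')$ of
invariant locally free quotients of ranks $2,1,1$, such that $L$ and $L'$ are
quotients of $H$ and
\begin{equation}\label{eq:trace2}
\tr(b_{l}|H)=\tr(b_{l}|L)+\tr(b_{l}|L')\quad\text{for all }l.
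\end{equation}
Forgetting $H$ defines a map $Y(\mc{F})\to P(\mc{F})\times_{M}P(\mc{F})$.
\end{definition}

\begin{proposition}\label{prop:quot}
There are quasi-coherent sheaves $\mc{F}^{\pm}$ on $\mf{M}^{\pm}$, with
endomorphisms $b_{l}$, such that $\mf{P}^{\pm}=P(\mc{F}^{\pm})$ and
$\mf{Y}=Y(\mc{F}^{\pm})$, and $\alpha^{\pm}$ is the map forgetting $H$.
\end{proposition}

\begin{proof}
Let $V^{2}$ and $V^{0}$ be the universal families on $\mf{M}^{+}$ and
$\mf{M}^{-}$. Take the largest quotient modules concentrated at the vertex $k$:
\[
\mc{F}^{+}=\hat V^{2}/\Lambda(1-e_{k})\hat V^{2},\qquad
\mc{F}^{-}=K(V^{0})/K(V^{0})(1-e_{k})\Lambda.
\]
Their formation commutes with base change. Let $b_{l}$ be the action of the loop
$l$. All other arrows act by zero. Hence the invariant quotients of $\mc{F}^{+}$
and $\mc{F}^{-}$ are the quotient modules of $\hat V^{2}$ and $K(V^{0})$ that are
concentrated at $k$.

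Stability passes to subobjects. So $V\mapsto V^{2}/V$ identifies the stable
families $V\subset V^{2}$ of rank $\mbf{v}^{2}-r\delta_{k}$ with the invariant
locally free quotients of $\mc{F}^{+}$ of rank $r$. Likewise, by
Lemma~\ref{lem:cyclic},
\[
V\mapsto K(V^{0})/K(V)=(V/V^{0})^{\vee}
\]
identifies the stable families $V\supset V^{0}$ of rank $\mbf{v}^{0}+r\delta_{k}$
with the invariant locally free quotients of $\mc{F}^{-}$ of rank $r$. Here we
use that an extension of vector bundles is a vector bundle.

Taking $r=1$ gives $\mf{P}^{\pm}$. A quadruple corresponds to the triple
\[
(V^{2}/V^{0},\,V^{2}/V^{1},\,V^{2}/V^{1'})\quad\text{or}\quad
\bigl((V^{2}/V^{0})^{\vee},\,(V^{1}/V^{0})^{\vee},\,(V^{1'}/V^{0})^{\vee}\bigr),
\]
and in both cases \eqref{eq:trace2} is \eqref{eq:trace}.
\end{proof}

\section{The Smoothness of the Quadruple Moduli Space}\label{sec:smooth}
In this section one lemma gives the smoothness of $\mf{M}^{\pm}$,
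$\mf{P}^{\pm}$, $\mf{Y}$ and $\mf{J}$.

\subsection{The moment map on nested data}
Fix graded spaces $V'\subset V$ of dimensions $\mbf{v}'$ and
$\mbf{v}=\mbf{v}'+r\delta_{k}$. Let $N$ be the vector space of ADHM data on $V$
with $B(V')\subset V'$ and $i(W)\subset V'$. The action of the loops on $V/V'$ is
a linear surjection $N\to\End(V/V')^{2g}$, with kernel
\[
N_{0}=E(V,V')\oplus I(W,V')\oplus I(V,W).
\]
Let $T$ be a smooth connected variety, with a map $(X_{l}):T\to\End(V/V')^{2g}$
whose values are tuples of commuting operators. Put
\[
N_{T}=T\times_{\End(V/V')^{2g}}N\cong T\times N_{0},
\]
and let $\widetilde T\subset N_{T}$ be the subscheme where the datum is stable
and $\mu=0$.

\begin{lemma}\label{lem:smooth}
The map $\widetilde T\to T$ is smooth of relative dimension
$\dim N_{0}-\dim I(V,V')$.
\end{lemma}

\begin{proof}
On $N_{T}$ the operator $\mu$ preserves $V'$, and on $V/V'$ it induces
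$\sum_{l}\epsilon(l)X_{l}X_{\bar l}=0$. So $\mu$ is a map $N_{T}\to I(V,V')$. It
suffices to show that at a stable point its differential along $N_{0}$,
\[
(\beta,\iota,\kappa)\longmapsto
\sum_{h}\epsilon(h)(\beta_{h}B_{\bar h}+B_{h}\beta_{\bar h})+\iota j+i\kappa,
\]
is onto $I(V,V')$. Suppose that $\xi\in I(V',V)$ annihilates the image under the
trace pairing. Taking $\kappa=0$, we get
\[
\sum_{h}\epsilon(h)\tr\bigl((B_{\bar h}\xi-\xi B_{\bar h})\beta_{h}\bigr)
+\tr(j\xi\iota)=0
\]
for all $\beta\in E(V,V')$ and $\iota\in I(W,V')$. Hence $B\xi=\xi B$ on $V'$ and
$j\xi=0$. The image of $\xi$ is then a $B$-invariant graded subspace of $\ker j$,
so $\xi=0$.
\end{proof}

The group $G$ of graded automorphisms of $V$ that preserve $V'$ has dimension
$\dim I(V,V')+r^{2}$. Therefore
\begin{equation}\label{eq:dim}
\dim\widetilde T-\dim G=\dim T-r^{2}+\mbf{w}\cdot(\mbf{v}+\mbf{v}')
-\langle\mbf{v},\mbf{v}'\rangle.
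\end{equation}

\subsection{The cases $r=0,1,2$}

\begin{proposition}\label{prop:smooth}
The schemes $\mf{M}^{\pm}$, $\mf{P}^{\pm}$ and $\mf{Y}$ are smooth and of pure
dimension, and $\mf{J}$ is a smooth divisor in $\mf{Y}$. Every component of
$\mf{Y}$ has dimension
\[
d(\mbf{v}^{1})+2g=2\dim\mf{P}^{\pm}-\dim\mf{M}^{\pm}.
\]
\end{proposition}

\begin{proof}
Each of the spaces below carries a universal pair of nested bundles. The
isomorphisms of that pair with $V'\subset V$ form a principal $G$-bundle. We
identify its total space with $\widetilde T$ for a suitable $T$. The base is then
smooth by Lemma~\ref{lem:smooth}, and its dimension is \eqref{eq:dim}.

For $\mf{M}(\mbf{v},\mbf{w})$, take $r=0$ and let $T$ be a point. The dimension
is $d(\mbf{v})$.

For $\mf{P}(\mbf{v}',\mbf{v})$, take $r=1$ and $T=\End(V/V')^{2g}=\mb{C}^{2g}$.
Since $\langle\mbf{v}-\mbf{v}',\mbf{v}-\mbf{v}'\rangle=2-2g$, formula
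\eqref{eq:dim} gives
\begin{equation}\label{eq:dimP}
2\dim\mf{P}(\mbf{v}',\mbf{v})=d(\mbf{v}')+d(\mbf{v})+2g.
\end{equation}

For $\mf{Y}$, take $r=2$ and the pair $V^{0}\subset V^{2}$. The two middle terms
of a quadruple are given by the lines $\ell=V^{1}/V^{0}$ and
$\ell'=V^{1'}/V^{0}$ in $V/V'=\mb{C}^{2}$. Definition~\ref{def:Y} requires that
the operator $X_{l}$ induced by $B_{l}$ on $\mb{C}^{2}$ preserve both lines, and
that it act on $\ell$ and on $\mb{C}^{2}/\ell'$ by the same scalar $x_{l}$. Over
any base scheme, this says exactly that
\[
X_{l}-x_{l}\in\Hom(\mb{C}^{2}/\ell,\ell').
\]
So we let $T$ be the total space of the vector bundle
\[
\bigl(\mc{O}\oplus\mc{H}om(\mb{C}^{2}/\ell,\ell')\bigr)^{\oplus 2g}
\quad\text{over}\quad\mb{P}^{1}\times\mb{P}^{1}=\{(\ell,\ell')\}.
\]
The $X_{l}$ commute, because all $X_{l}-x_{l}$ lie in one line of
$\End(\mb{C}^{2})$. As $\dim T=4g+2$, formula \eqref{eq:dim} gives
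\[
\dim\mf{Y}=4g-2+2\,\mbf{w}\cdot\mbf{v}^{1}
-\langle\mbf{v}^{1}+\delta_{k},\mbf{v}^{1}-\delta_{k}\rangle=d(\mbf{v}^{1})+2g.
\]
By \eqref{eq:dimP}, this equals $2\dim\mf{P}^{\pm}-\dim\mf{M}^{\pm}$. Finally,
the preimage of $\mf{J}$ in $\widetilde T$ is the preimage of the diagonal under
the smooth map $\widetilde T\to\mb{P}^{1}\times\mb{P}^{1}$. Hence $\mf{J}$ is a
smooth divisor.
\end{proof}

\section{The Projectivized Ideal of the Diagonal}\label{sec:double}
In this section $M$ is any scheme, and $\mc{F}$ is any quasi-coherent sheaf on
$M$ with endomorphisms $b_{l}$. Put $P=P(\mc{F})$ and $Z=P\times_{M}P$, and let
$\mc{I}\subset\mc{O}_{Z}$ be the ideal of the diagonal.

\begin{proposition}\label{prop:double}
There is an isomorphism $Y(\mc{F})\cong\mb{P}(\mc{I})$ over $Z$.
\end{proposition}

\begin{proof}
Let $\lambda:\mc{F}_{Z}\to L$ and $\lambda':\mc{F}_{Z}\to L'$ be the universal
quotients on $Z$. We will see in \eqref{eq:wedge} that the map
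\[
\wedge^{2}\mc{F}_{Z}\to L\otimes L',\qquad
f\wedge f'\mapsto\lambda(f)\otimes\lambda'(f')-\lambda(f')\otimes\lambda'(f),
\]
has image $\mc{I}\otimes L\otimes L'$. So $\mb{P}(\mc{I})$ is a closed subscheme
of $\mb{P}(\wedge^{2}\mc{F}_{Z})$. The quotient $\wedge^{2}H$ defines a map
$Y(\mc{F})\to\mb{P}(\wedge^{2}\mc{F}_{Z})$, and we claim that it is an
isomorphism onto $\mb{P}(\mc{I})$.

\emph{Charts.} The claim is local, so let $M=\Spec A$ and
$F=\Gamma(M,\mc{F})$. For $u,v\in F$, let
$\Omega_{u,v}\subset\mb{P}(\wedge^{2}\mc{F}_{Z})$ be the open set where $u$
generates $L$ and $L'$, and $u\wedge v$ generates $\mc{O}(1)$. These sets form a
cover: at a given point, $u$ need only avoid three proper complex subspaces of
$F$, namely the kernels of $\lambda$, of $\lambda'$ and of a nonzero alternating
form. Fix $u$ and $v$, and trivialize $L$ and $L'$ by $u$.

The open subset of $P$ where $u$ generates the quotient is $\Spec C$, where $C$
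is the quotient of $\Sym_{A}F$ by the relations $u=1$ and
$b_{l}(f)=b_{l}(u)\cdot f$ for $f\in F$. Thus for every $A$-algebra $R$,
\begin{equation}\label{eq:C}
\Hom_{A\text{-alg}}(C,R)=
\{\lambda\in\Hom_{A}(F,R):\ \lambda(u)=1,\ \lambda b_{l}\in R\lambda
\text{ for all }l\}.
\end{equation}
For $c\in C$ put $dc=1\otimes c-c\otimes 1\in C\otimes_{A}C$. The ideal $\mc{I}$
is generated by the $df$ with $f\in F$, and our map is
\begin{equation}\label{eq:wedge}
f\wedge f'\mapsto(f\otimes 1)\,df'-(f'\otimes 1)\,df,
\qquad\text{so that}\quad u\wedge f\mapsto df.
\end{equation}
Its image is therefore $\mc{I}$, as stated.

We show that over $\Omega_{u,v}$, the $R$-points of both $Y(\mc{F})$ and
$\mb{P}(\mc{I})$ are the triples $(s,\lambda,\nu)$, with $s\in R$ and
$\lambda,\nu\in\Hom_{A}(F,R)$, such that
\begin{gather}
\lambda(u)=1,\qquad\nu(u)=0,\qquad\nu(v)=1,\label{eq:norm}\\
\lambda b_{l}=x_{l}\lambda,\qquad
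\nu b_{l}=z_{l}\lambda+(x_{l}+sz_{l})\nu
\qquad\text{for some }x_{l},z_{l}\in R.\label{eq:key}
\end{gather}
In both cases the image in $\Omega_{u,v}$ will be given by $\lambda$, by
$\lambda'=\lambda+s\nu$, and by the form $\lambda\wedge\nu$. This will prove the
claim.

\emph{Points of $Y(\mc{F})$.} Over $\Omega_{u,v}$ the elements $u,v$ form a basis
of $H$. Define $\nu\in H^{\vee}$ by $\nu(u)=0$ and $\nu(v)=1$. Then
$\lambda,\nu$ is a basis of $H^{\vee}$, and $\lambda'=\lambda+s\nu$ for a unique
$s$. So, ignoring the $b_{l}$, the triples $(H,L,L')$ correspond to the triples
$(s,\lambda,\nu)$ satisfying \eqref{eq:norm}.

The quotients $L$ and $H$ are invariant exactly when
$\lambda b_{l}=x_{l}\lambda$ and $\nu b_{l}=z_{l}\lambda+y_{l}\nu$ for some
$x_{l},y_{l},z_{l}\in R$. In that case $\tr(b_{l}|H)=x_{l}+y_{l}$. So the
invariance of $L'$ together with \eqref{eq:trace2} says that
$\lambda'b_{l}=y_{l}\lambda'$. Since
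\[
\lambda'b_{l}-y_{l}\lambda'=(x_{l}+sz_{l}-y_{l})\lambda,
\]
we obtain exactly \eqref{eq:key}.

\emph{Points of $\mb{P}(\mc{I})$.} A point in $\Omega_{u,v}$ consists of
$A$-algebra maps $\lambda,\lambda':C\to R$ and a $(C\otimes_{A}C)$-linear map
$\theta:\mc{I}\to R$ with $\theta(dv)=1$. Setting $\nu=\theta\circ d$ identifies
such maps $\theta$ with the $A$-linear maps $\nu:C\to R$ such that $\nu(v)=1$ and
\begin{equation}\label{eq:leibniz}
\nu(cc')=\lambda(c)\nu(c')+\nu(c)\lambda'(c').
\end{equation}
This is the usual universal property of the kernel of multiplication. The
inverse is $\theta(\sum c_{a}\otimes c'_{a})=\sum\lambda(c_{a})\nu(c'_{a})$.

The equality $\nu(cv)=\nu(vc)$ gives $\lambda'=\lambda+s\nu$, where
$s=\lambda'(v)-\lambda(v)$. Then \eqref{eq:leibniz} says that
\[
\lambda+t\nu:C\longrightarrow R[t]/(t^{2}-st)
\]
is a map of $A$-algebras. Conversely, any $s\in R$ and any such map with
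$\nu(v)=1$ give a point: we recover $\lambda$ and $\lambda'$ by setting $t=0$ and
$t=s$. Now apply \eqref{eq:C} to the ring $R[t]/(t^{2}-st)$. It identifies these
maps with the pairs $\lambda,\nu\in\Hom_{A}(F,R)$ that satisfy \eqref{eq:norm}
and
\[
(\lambda+t\nu)b_{l}=(x_{l}+tz_{l})(\lambda+t\nu)
\qquad\text{for some }x_{l},z_{l}\in R.
\]
Comparing the coefficients of $1$ and $t$ gives \eqref{eq:key} again. By
\eqref{eq:wedge}, the corresponding form on $F$ is $\lambda\wedge\nu$.
\end{proof}

\section{The Classical and Derived Blow-ups of the Diagonal}\label{sec:blowup}
Let $\Phi:P\to M$ be a morphism of smooth varieties of pure dimensions $n$ and
$m$. Put $Z=P\times_{M}P$ and $\mb{R}Z=P\times^{\mb{L}}_{M}P$, and let
$\mc{I}\subset\mc{O}_{Z}$ be the ideal of the diagonal $\Delta$. Let
$\alpha:Y=\mb{P}(\mc{I})\to Z$ be the projection, and put
$J=\alpha^{-1}(\Delta)$.

\begin{proposition}\label{prop:blowup}
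Suppose that $Y$ is smooth of pure dimension $2n-m$ and that $J$ is a divisor in
$Y$. Then:
\begin{enumerate}
\item $Y=Bl_{\Delta}Z$;
\item $Y\cong\mb{B}l_{\Delta}\mb{R}Z$ over $\mb{R}Z$;
\item if $n>m$, then $Z$ is a normal local complete intersection and
\[
K_{Y}=\alpha^{*}K_{Z}+(n-m-1)J.
\]
In particular, $Z$ then has canonical singularities.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The Rees algebra of $\mc{I}$ is a quotient of $\Sym\mc{I}$. So
$Bl_{\Delta}Z$ is a closed subscheme of $Y$, and it contains the dense open set
$Y-J\cong Z-\Delta$. As $Y$ is reduced, it is all of $Y$.

(2) The diagonal of $M\times M$ is locally cut out by a regular sequence of
length $m$. Pulling back, we cover $Z$ by open sets $U\subset P\times P$ in which
$\mb{R}Z$ is the derived zero locus of functions $h_{1},\dots,h_{m}$. We work in
one such $U$. The $h_{a}$ lie in the ideal $\mc{I}_{U}$ of $\Delta$ in $U$, and
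$\mc{I}=\mc{I}_{U}/(h_{1},\dots,h_{m})$.

Since $\Delta\subset U$ is a regular embedding, $\widetilde U:=Bl_{\Delta}U$
equals $\mb{P}(\mc{I}_{U})$, and $\mc{O}(1)=\mc{O}(-D)$ for the exceptional
divisor $D$. Hence $Y$ is the zero scheme of the section
\[
(h_{1},\dots,h_{m})\in\Gamma\bigl(\widetilde U,\mc{O}(-D)^{\oplus m}\bigr),
\]
and $J=Y\cap D$. As $\widetilde U$ is smooth of dimension $2n$ and $Y$ has
dimension $2n-m$, this section is regular. So $Y$ is also its derived zero locus,
which is $\mb{B}l_{\Delta}\mb{R}Z$ by Lemma~\ref{lem:local}. These local
isomorphisms of smooth schemes over $Z$ agree on the dense open set $Y-J$, so
they glue.

(3) The scheme $Z-\Delta$ is smooth of dimension $2n-m$, and
$\dim\Delta=n<2n-m$. Since $Z$ is locally cut out by $m$ equations in
$P\times P$, it is a local complete intersection of pure dimension $2n-m$.

We have $\mc{I}/\mc{I}^{2}=\Omega_{P/M}$. So the fiber of $J$ over a closed point
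$x\in\Delta=P$ is a projective space of dimension $\dim\ker d\Phi_{x}-1$. As
$\dim J=2n-m-1$, a general point $x$ of any component of $P$ satisfies
$\dim\ker d\Phi_{x}\leq n-m$. At such a point $\Phi$ is smooth, so $Z$ is smooth
at $(x,x)$. The singular locus of $Z$ therefore has dimension at most
$n-1\leq\dim Z-2$. By Serre's criterion $Z$ is normal, and by (1) the map
$\alpha$ is a resolution.

Let $\omega$ be a local generator of the canonical bundle of $U$, and let $s$ be
a local equation of $D$. On $\widetilde U$ we have $h_{a}=s\tilde h_{a}$ and
$\omega=s^{n-1}\tilde\omega$, where the $\tilde h_{a}$ cut out $Y$ and
$\tilde\omega$ generates the canonical bundle of $\widetilde U$. On $Y-J$, the
Poincar\'e residues satisfy
\[
\alpha^{*}\Res\frac{\omega}{h_{1}\cdots h_{m}}
=s^{n-1-m}\Res\frac{\tilde\omega}{\tilde h_{1}\cdots\tilde h_{m}}.
\]
By adjunction, the two residues generate the canonical bundles of $Z$ and $Y$.
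This proves the formula for $K_{Y}$. As $K_{Z}$ is Cartier and $n-m-1\geq 0$, the
singularities of $Z$ are canonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:quot} and \ref{prop:double}, the map
$\alpha^{\pm}:\mf{Y}\to\mf{Z}^{\pm}$ is the projectivization of the ideal of
$\Delta^{\pm}$. By Proposition~\ref{prop:smooth}, the morphism
$\mf{P}^{\pm}\to\mf{M}^{\pm}$ satisfies the hypotheses of
Proposition~\ref{prop:blowup}. The three conclusions of that proposition give the
three parts of the theorem.
\end{proof}

\appendix
\section{The Local Equations of a Derived Blow-up}
A \emph{virtual Cartier divisor} $D\to S$ is a closed immersion of derived
schemes that is locally the derived zero locus of one function. The fiber
$\mc{O}_{S}(-D)$ of $\mc{O}_{S}\to\mc{O}_{D}$ is then a line bundle. For a closed
immersion $X\to X'$, let $C_{X/X'}=L_{X/X'}[-1]$ be the conormal complex. The
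following description may be taken as the definition of the derived blow-up.

\begin{theorem}[{\cite[Corollary B]{HKR}, \cite[Theorem 4.1.5]{KR}}]
\label{thm:HKR}
Let $X\to X'$ be a closed immersion of derived schemes. The $S$-points of
$\mb{B}l_{X}X'$ are the commutative squares
\[
\begin{array}{ccc}
D&\longrightarrow&S\\
\downarrow&&\downarrow\\
X&\longrightarrow&X'
\end{array}
\]
in which $D\to S$ is a virtual Cartier divisor, such that
\begin{enumerate}
\item[(a)] the underlying square of classical schemes is cartesian;
\item[(b)] the map $C_{X/X'}|_{D}\to C_{D/S}$ is surjective on $\pi_{0}$.
\end{enumerate}
For a regular embedding of classical schemes, $\mb{B}l_{X}X'$ is the classical
blow-up and the universal $D$ is its exceptional divisor.
\end{theorem}

The next lemma is a form of the known local formula for derived blow-ups
\cite{Hek,HRS}, which is also used in \cite{Zhao}. We include the proof.

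\begin{lemma}\label{lem:local}
Let $X$ be a smooth closed subvariety of a smooth variety $U$. Let
$h:U\to\mb{A}^{m}$ vanish on $X$, and let $\mb{R}Z$ be its derived zero locus.
Then $\mb{B}l_{X}\mb{R}Z$ is the derived zero locus of $h$, regarded as a section
of $\mc{O}(-D)^{\oplus m}$ on $Bl_{X}U$, where $D$ is the exceptional divisor.
\end{lemma}

\begin{proof}
As $X$ is classical, its embedding in $U$ lifts uniquely to $\mb{R}Z$. In the
category of arrows,
\[
(X\to\mb{R}Z)=(X\to U)\times_{(0\to\mb{A}^{m})}(0\to 0).
\]
A square from a virtual Cartier divisor $D\to S$ to $0\to\mb{A}^{m}$ consists of
$m$ functions on $S$ and a nullhomotopy of their restrictions to $D$. In other
words, it is a section of $\mc{O}_{S}(-D)^{\oplus m}$. So a square to
$X\to\mb{R}Z$ is a square to $X\to U$ together with a nullhomotopy of the section
$h$ of $\mc{O}_{S}(-D)^{\oplus m}$.

Since $\mb{R}Z\to U$ is a closed immersion, it is a monomorphism on underlying
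classical schemes, and $C_{X/U}\to C_{X/\mb{R}Z}$ is surjective on $\pi_{0}$.
Hence (a) and (b) hold for one of the two squares exactly when they hold for the
other. The lemma now follows from Theorem~\ref{thm:HKR}.
\end{proof}

\end{document}
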